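# Trace asymptotics in the self-generated magnetic field with Coulomb-like singularities: a proof by sum rules

Claude

*Autonomous unpublished manuscript*

## 1. Problem

Our objects are the Pauli operator in $L^2(\mathbb R^3,\mathbb C^2)$,
$$H=H_{A,V}=\bigl((hD-A)\cdot\sigma\bigr)^2-V(x),\qquad D=-i\nabla,\quad 0<h\le1,\tag{1.1}$$
and the energy
$$\mathsf E^*=\inf_A\Bigl(\operatorname{Tr}^-H_{A,V}+\kappa^{-1}h^{-2}\|\partial A\|^2\Bigr).\tag{1.2}$$
Here $\operatorname{Tr}^-$ is the sum of the negative eigenvalues, and $A$ ranges over real fields in $L^6$ with $\partial A\in L^2$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm.

The potential is singular at $M$ points $\mathsf x_j$. With $\ell(x)=\min_j|x-\mathsf x_j|$ we suppose that
$$V=\sum_{j}\frac{z_j}{|x-\mathsf x_j|}+W,\qquad 0\le z_j\le c,\qquad|\partial^\alpha W|\le c(1+\ell)^{-1}\ell^{-|\alpha|}\quad(|\alpha|\le2).\tag{1.3}$$
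Let $a\ge h^2$ be the least distance between these points ($a=\infty$ if $M=1$), and let $0<\kappa\le\kappa^*$. The constants $C$, $\epsilon$, $\kappa^*$ depend only on $M$ and on the constant $c$ in the hypotheses.

For potentials of Thomas–Fermi type, Erdős, Fournais and Solovej [EFS2] proved that
$$\mathsf E^*=\int\mathsf{Weyl}_1\,dx+2h^{-2}\sum_jz_j^2S(z_j\kappa)+o(h^{-2}),\qquad\mathsf{Weyl}_1=-\frac{2}{15\pi^2}h^{-3}V_+^{5/2},$$
where $S$ is the function defined in (4.1) below. Ivrii [I2, Theorems 4.3 and 5.2] obtained the remainder $O(h^{-4/3})$ for $M=1$. For $M\ge2$ he obtained $O(\min(a,1)^{-1/3}h^{-4/3})$ plus a decoupling error.

His proof, expanded in [I3] and [I4, Chapter 27], is the only one known to us. It bootstraps the regularity of a minimizer from the Euler–Lagrange equation. It also relies on microlocal analysis with rough coefficients and on Tauberian theory.

We prove both theorems without these tools, and without the decoupling error. No semiclassical asymptotics is quoted. Apart from textbook facts, the only input is the magnetic Lieb–Thirring inequality (2.2). There are three steps:

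- A commutator identity gives the sharp local asymptotics for every field of finite energy (Section 2).
- Harmonic replacement shows that the field energy concentrates at the nuclei (Section 3).
- Concavity in $V$ removes the regular part of the potential (Section 4).

## 2. Local estimates

### 2.1. Preliminaries

Put $p=hD-A$, $T=p\cdot\sigma$ and $Z=h(\nabla\times A)\cdot\sigma$, so that $H=T^2-V=p^2-Z-V$. For a real cut-off $\psi$ let
$$\mathsf R(\psi,A,V)=\operatorname{Tr}^-(\psi H_{A,V}\psi)-\int\psi^2\,\mathsf{Weyl}_1\,dx.\tag{2.1}$$

*Variational principle.* $\operatorname{Tr}^-Y$ is the infimum of $\operatorname{Tr}Y\Gamma$ over finite rank operators $0\le\Gamma\le1$ with range in $C_0^\infty$. Hence $\operatorname{Tr}^-$ is non-positive, monotone, superadditive and concave.

*Magnetic Lieb–Thirring inequality* [LLS]. For $U\ge0$,
$$\operatorname{Tr}^-(T^2-U)\ge-Ch^{-3}\int U^{5/2}dx-C\bigl(h^{-2}\|\partial A\|^2\bigr)^{3/4}\Bigl(\int U^4dx\Bigr)^{1/4}.\tag{2.2}$$
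For bounded $\psi$ the same lower bound holds for $\operatorname{Tr}^-(\psi H\psi)$, with $U=V_+\mathbf 1_{\operatorname{supp}\psi}$.

*Localization.* If $\sum\chi_i^2=1$ is a smooth locally finite partition and $U=h^2\sum|\nabla\chi_i|^2$, then
$$\sum_i\operatorname{Tr}^-\bigl(\psi\chi_i(H-U)\chi_i\psi\bigr)\le\operatorname{Tr}^-(\psi H\psi)\le\sum_i\operatorname{Tr}^-(\psi\chi_iH\chi_i\psi).\tag{2.3}$$
The left inequality comes from the IMS formula $H=\sum\chi_i(H-U)\chi_i$. The right one comes from the trial operators $\sum\chi_i\Gamma_i\chi_i$.

Every positive function $\gamma$ with Lipschitz constant $\frac12$ admits a *$\gamma$-partition* [H, §1.4]. This means that the balls $B_i=B(y_i,\gamma_i)$, $\gamma_i=\gamma(y_i)$, have bounded overlap, that $\chi_i\in C_0^\infty(B(y_i,\gamma_i/2))$, and that $|\partial^\alpha\chi_i|\le C_\alpha\gamma_i^{-|\alpha|}$.

*Scaling.* The substitution $x=y+\gamma x'$, $A=\rho A'$, $V=\rho^2V'$ gives
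$$h\mapsto\hbar=\frac h{\rho\gamma},\qquad\mathsf R=\rho^2\mathsf R',\qquad\|\partial A\|^2=\rho^2\gamma\|\partial A'\|^2.\tag{2.4}$$

The goal of this section is to show that the conditions
$$\psi\in C_0^\infty(B(0,\tfrac12)),\quad\|\psi\|_{C^2}\le c;\qquad V\le c,\quad|\partial^\alpha V|\le c\ \ (|\alpha|=1,2)\ \text{ in }B(0,1)\tag{2.5}$$
imply
$$|\mathsf R(\psi,A,V)|\le Ch^{-1}+Ch^{-2}\int_{B(0,1)}|\partial A|^2dx.\tag{2.6}$$
After the scaling (2.4), this estimate reads
$$|\mathsf R|\le Ch^{-1}\rho^3\gamma+Ch^{-2}\rho^2\gamma\int_{B(y,\gamma)}|\partial A|^2dx.\tag{2.7}$$

In proving (2.6) we may assume that $A\in H_0^1(B(0,1))$. Indeed, we can subtract the mean of $A$ by a gauge transformation, cut off, and use the Poincaré inequality. In particular, **for $h\asymp1$ estimate (2.6) follows from (2.2).**

### 2.2. Sum rules

In this subsection
$$A,\ V+|x|^2\in C_0^\infty(\mathbb R^3),\qquad\bigl\|V+|x|^2\bigr\|_{C^2}\le c,\qquad\|\partial A\|^2\le ch.\tag{2.8}$$
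Then $H\ge-c$, and $H$ has an orthonormal basis of Schwartz eigenfunctions $u_j$ with eigenvalues $E_j\to\infty$. This justifies the computations below. Let
$$e_s(x,\mu)=\sum_j(\mu-E_j)_+^s|u_j(x)|^2.$$

**Proposition 2.1.** *Under assumption (2.8), for $\mu\ge0$ and real $w\in C_0^\infty(B(0,1))$,*
$$\Bigl|\int w\,\bigl(7e_2-4(V+\mu)e_1\bigr)\,dx\Bigr|\le Ch^{-1}(1+\mu)^3\|w\|_{C^2}.\tag{2.9}$$

*Proof.* Let $\|w\|_{C^2}=1$, $\nu=1+\mu$ and $\lambda_j=E_j-\mu$. Put
$$P=\mathbf 1(H<\mu),\quad Q=1-P,\quad N=\operatorname{Tr}P,\quad K=(H-\mu)P,\quad X_{kj}=\langle u_k,Xu_j\rangle.$$
The sum $\sum'$ runs over the pairs with $\lambda_j<0\le\lambda_k$.

(i) *Elliptic bounds.* After the substitution $x=hx'$ we have $h=1$ and $\|\partial A\|+\|A\|_6\le C$. In these variables, $T^2u$ and $p^2u$ differ from $-\Delta u$ in $L^2$ by at most
$$C\bigl(\|\partial A\|\,\|u\|_\infty+\|A\|_6\|\nabla u\|_3+\|A\|_6^2\|u\|_6\bigr)\le\tfrac12\|\Delta u\|+C\|u\|.\tag{2.10}$$
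Return to the original variables. Since $\operatorname{Re}\langle T^2u,|x|^2u\rangle\ge-3h^2\|u\|^2$, we obtain
$$\|h^2\Delta u\|+\|p^2u\|+\|T^2u\|+\||x|^2u\|\le C(\|Hu\|+\|u\|).$$

As $\|HP\|\le C\nu$, the operators $pP$, $TP$, $|x|P$ have norms $O(\nu^{1/2})$. Consequently $HTP=TPHP-ih(\sigma\cdot\nabla V)P$ has norm $O(\nu^{3/2})$. The inequality $\|u\|_\infty\le C\|u\|^{1/4}\|\Delta u\|^{3/4}$ now bounds $P$ and $TP$ from $L^2$ to $L^\infty$. So for any matrix function $g$ we have the Hilbert–Schmidt bounds
$$\|gP\|_{\rm HS}\le Ch^{-3/2}\nu^{3/4}\|g\|,\qquad\|gTP\|_{\rm HS}\le Ch^{-3/2}\nu^{5/4}\|g\|.\tag{2.11}$$
Each $u_j$ with $\lambda_j<0$ has at least half of its mass in $\{|x|^2\le C\nu\}$. Hence (2.11) gives $N\le Ch^{-3}\nu^3$.

(ii) *Two sum rules.* For a symmetric operator $X$ put
$$J(X)={\sum}'(\lambda_k-\lambda_j)|X_{kj}|^2=\operatorname{Tr}\bigl(PXQ[H,X]P\bigr)=\tfrac12\operatorname{Tr}\bigl(P[X,[H,X]]\bigr).$$
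The last equality holds because the terms with $\lambda_j,\lambda_k<0$ cancel in pairs. For a real function $g$ it gives the Thomas–Reiche–Kuhn rule $J(g)=h^2\operatorname{Tr}(P|\nabla g|^2)$. Take $g=w$ and $g=x_n$, and note that $[H,x_n]=-2ihp_n$. This gives
$$J(w)\le Ch^{-1}\nu^{3/2},\qquad{\sum}'\frac{|(p_n)_{kj}|^2}{\lambda_k-\lambda_j}=\frac N4.\tag{2.12}$$

We claim that
$$J:=J(p_n)\le Ch^{-1}\nu^3.\tag{2.13}$$
By (2.12), the Cauchy–Schwarz inequality and $T^2\le H-\mu+C\nu$,
$$\|Qp_nP\|_{\rm HS}^2\le(NJ)^{1/2},\qquad\|TQp_nP\|_{\rm HS}^2\le J+C\nu(NJ)^{1/2}.$$
Next,
$$[H,p_n]=ih(T\beta+\beta T-\partial_nV),\qquad\beta=\sum_l\sigma_l(\partial_lA_n-\partial_nA_l),\qquad\|\beta\|\le Ch^{1/2}.$$
Insert this into $J=\operatorname{Re}\operatorname{Tr}(Pp_nQ[H,p_n]P)$. In the term with $\partial_nV$ we may drop $Q$, since $\operatorname{Tr}(Pp_nP\,\partial_nV)$ is real. That term therefore equals $-\frac12h^2\operatorname{Tr}(P\partial_n^2V)$. Using (2.11) for the other two terms, we get
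$$\begin{aligned}J&\le Ch^2N+h\|TQp_nP\|_{\rm HS}\|\beta P\|_{\rm HS}+h\|Qp_nP\|_{\rm HS}\|\beta TP\|_{\rm HS}\\&\le Ch^2N+C\nu^{3/4}J^{1/2}+C\nu^{5/4}(NJ)^{1/4}.\end{aligned}$$
Thus $J\le C(h^2N+\nu^{3/2}+\nu^{5/3}N^{1/3})$, which proves (2.13).

(iii) *The identity.* Let $X=\frac12(wp_n+p_nw)$, so that $i[X,x_n]=hw$. The numbers $c_{jk}=2h^{-1}\operatorname{Re}\bigl(iX_{jk}(x_n)_{kj}\bigr)$ satisfy
$$c_{jk}=-c_{kj},\qquad\sum_kc_{jk}=w_{jj},\qquad(\lambda_k-\lambda_j)c_{jk}=4\operatorname{Re}\bigl(X_{jk}(p_n)_{kj}\bigr).$$
Therefore
$$\sum_{\lambda_j<0}\bigl(\lambda_j^2w_{jj}+4\lambda_j\operatorname{Re}(Xp_n)_{jj}\bigr)=\sum_{\lambda_j<0}\sum_k\lambda_j\lambda_kc_{jk}=4{\sum}'\frac{\lambda_j\lambda_k}{\lambda_k-\lambda_j}\operatorname{Re}\bigl(X_{jk}(p_n)_{kj}\bigr),\tag{2.14}$$
where antisymmetry removed the terms with $\lambda_k<0$.

The modulus of the fraction is at most $\min(|\lambda_j|,\lambda_k)\le\lambda_k-\lambda_j$. So the right side is bounded in modulus by
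$$4J^{1/2}\Bigl({\sum}'\min(|\lambda_j|,\lambda_k)\,|X_{kj}|^2\Bigr)^{1/2}.$$
The last factor is a norm of
$$QXP=(QwP)(p_nP)+(Qw)(Qp_nP)-\tfrac{ih}2Q(\partial_nw)P.$$
Replace the minimum by $\lambda_k$ for the first summand and by $|\lambda_j|\le C\nu$ for the other two. The norm is then at most
$$J(w)^{1/2}\|p_nP\|+\|w\|_\infty J^{1/2}+Ch\nu^{1/2}\|(\partial_nw)P\|_{\rm HS}\le Ch^{-1/2}\nu^{3/2}.$$
Hence (2.14) is $O(h^{-1}\nu^3)$.

Now sum over $n=1,2,3$. We have $\sum_n\operatorname{Re}(Xp_n)=\operatorname{Re}(wp^2)+\frac14h^2\Delta w$ and $p^2=(H-\mu)+(V+\mu)+Z$. So the left sides of (2.14) add up to
$$\int w\bigl(7e_2-4(V+\mu)e_1\bigr)dx-h^2\int e_1\Delta w\,dx+4\operatorname{Tr}(wZK).$$
The middle term is $O(h^{-1}\nu^{5/2})$ by (2.11).

(iv) *The spin term.* Let $Z_n=[\sigma_n,Z]=[H,\sigma_n]$. Since $\sum_n[\sigma_n,Z_n]=8Z$,
$$8\operatorname{Tr}(wZK)=\sum_n\operatorname{Tr}\bigl(wZ_n[K,\sigma_n]\bigr).$$
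The entry $[K,\sigma_n]_{kj}=\bigl(\min(\lambda_k,0)-\min(\lambda_j,0)\bigr)(\sigma_n)_{kj}$ has modulus at most $|(Z_n)_{kj}|$. It vanishes unless $\lambda_j<0$ or $\lambda_k<0$. By (2.11), therefore,
$$|\operatorname{Tr}(wZK)|\le C\sum_n\|Z_nP\|_{\rm HS}^2\le C\nu^{3/2}.\qquad\square$$

For $w=1$, (2.14) is the trace identity of Harrell and Stubbe [HS]. Harrell and Hermi [HH] and Stubbe [S] use the sign of its right side to obtain monotonicity of Riesz means. We insert a weight and estimate that side instead. The resulting differential equation is then integrated in the manner of [HH].

### 2.3. Weak field and positive potential

**Proposition 2.2.** *Assume (2.5). Suppose also that $V\ge c^{-1}$ in $B(0,1)$ and $\int_{B(0,1)}|\partial A|^2dx\le ch$. Then $|\mathsf R(\psi,A,V)|\le Ch^{-1}$.*

*Proof.* (i) We may assume (2.8). To arrange this, cut $A$ off as in Subsection 2.1, modify $V$ outside $B(0,\frac34)$, and mollify both.

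Mollification is harmless for the following reason. For fixed $h$ it produces operators $H'$ with $\pm(H'-H)\le o(1)(1-\Delta)$, while $H,H'\ge-\epsilon h^2\Delta-C$ by (2.10). Apply superadditivity to $H'=(1-\delta)H+\delta\bigl(H+\delta^{-1}(H'-H)\bigr)$, and again with $H$ and $H'$ exchanged. As $\delta>0$ is arbitrary, $\operatorname{Tr}^-(\psi H'\psi)\to\operatorname{Tr}^-(\psi H\psi)$.

(ii) Let $\varphi=\psi V^{5/4}$ and
$$I(\mu)=\int\varphi^2(V+\mu)^{-7/2}e_2(x,\mu)\,dx.$$
Since $\partial_\mu e_2=2e_1$, estimate (2.9) with $w=\varphi^2(V+\mu)^{-9/2}$ says that $|I'(\mu)|\le Ch^{-1}(1+\mu)^{-3/2}$. Using (2.9) once more, with $w=\psi^2/V$ and $\mu=0$, we get
$$\int\psi^2e_1(x,0)\,dx=\tfrac74I(0)+O(h^{-1})=\tfrac74I(\infty)+O(h^{-1}).\tag{2.15}$$

(iii) The limit $I(\infty)$ concerns one fixed operator, so the constants in this step need not be uniform. Let $f(t)=(1-t)_+^2$ and $\varphi_{\xi,s}=\varphi e^{i\xi\cdot x}\mathsf e_s$, where $\mathsf e_1,\mathsf e_2$ is the standard basis of $\mathbb C^2$. By Plancherel's theorem,
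$$\mu^{-2}\int\varphi^2e_2\,dx=(2\pi)^{-3}\sum_s\int\langle\varphi_{\xi,s},f(H/\mu)\varphi_{\xi,s}\rangle\,d\xi.$$
Direct differentiation gives $\|(H-h^2|\xi|^2)^k\varphi_{\xi,s}\|=O((1+|\xi|)^k)$ for $k=1,2$.

By the case $k=1$, the integrand is $f(h^2|\xi|^2/\mu)\|\varphi\|^2+O(\mu^{-1/2})$ when $h^2|\xi|^2\le2\mu$. By the case $k=2$, it is $O(|\xi|^{-4})$ otherwise. Hence
$$I(\infty)=\frac{2\|\varphi\|^2}{(2\pi h)^3}\int f(|\xi|^2)\,d\xi=\frac{8\|\varphi\|^2}{105\pi^2h^3}=-\frac47\int\psi^2\,\mathsf{Weyl}_1\,dx.$$

(iv) It remains to compare the two ways of localizing, as in [EFS1]. Take $\mu=0$. The inequality $H\ge K$ and the trial operator $P$ give
$$0\le\operatorname{Tr}^-(\psi H\psi)+\int\psi^2e_1(x,0)\,dx\le h^2\operatorname{Tr}(P|\nabla\psi|^2)\le Ch^{-1}.$$
Together with (2.15), this proves the claim. $\square$

### 2.4. General case

A single partition handles both the zeros of $V$ and the places where the field is strong.

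**Proposition 2.3.** *Assumption (2.5) implies (2.6) for all $A$ and all $h\le c$.*

*Proof.* We may take $h\le1$. If $V\le0$ in $B(0,1)$, then $\mathsf R=0$. Otherwise $|V|\le C$ there, and we may assume that $V\in C_0^2(B(0,1))$ and $A\in H_0^1(B(0,1))$.

(i) *The scale.* Put
$$q=(|\nabla V|^2+|V|+h)^{1/2},\quad v=|V|+(hq)^{2/3},\quad\gamma_-=\epsilon hv^{-1/2},\quad\gamma_+=\epsilon v/q.$$
Then
$$|V|+h\le v\le2q^2\le C,\qquad hq\le v^{3/2},\qquad|\nabla q|\le C,\qquad|\nabla v|\le Cq.$$
For small $\epsilon$ it follows that $\gamma_-\le\gamma_+\le\frac12$ and $|\nabla\gamma_\pm|\le\frac12$. Moreover, in $B(x,2\gamma_+(x))$ both $V$ and $v$ differ from their values at $x$ by at most $v(x)/8$.

Let $s(x)$ be the largest $t\le1$ with $\int_{B(x,t)}v^{-1/2}|\partial A|^2dy\le h$. This function is 1-Lipschitz. Take a $\gamma$-partition with
$$\gamma=\min\bigl(\gamma_+,\max(\gamma_-,s/2)\bigr),$$
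and let $U$ be as in (2.3).

(ii) *One ball.* Let $\rho_i^2=v(y_i)$ and $\hbar=h/(\rho_i\gamma_i)\le\epsilon^{-1}$. In $B_i$, for $|\alpha|\le2$,
$$|\partial^\alpha V|\le C\rho_i^2\gamma_i^{-|\alpha|},\qquad|\partial^\alpha U|\le C\hbar^2\rho_i^2\gamma_i^{-|\alpha|}.$$
We claim that (2.7) holds for the cut-off $\psi\chi_i$ and for both potentials $V$ and $V+U$. Fix a small constant $\epsilon_1$. For $\hbar\ge\epsilon_1$ the claim is already known.

Let $\hbar<\epsilon_1$. Then $\gamma_i>\gamma_-(y_i)$, so $\gamma_i\le s(y_i)/2$ and $\int_{B_i}|\partial A|^2dx\le2\rho_ih$. After scaling, this integral is at most $2\hbar$.

Also $h<\epsilon_1\rho_i\gamma_+(y_i)$, which gives $(hq)^{2/3}\le v/4$ at $y_i$. Thus $|V(y_i)|\ge\frac34\rho_i^2$, and both potentials have modulus at least $\frac12\rho_i^2$ throughout $B_i$. If they are negative, then $\mathsf R=0$. If they are positive, Proposition 2.2 applies.

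(iii) *Summation.* Replacing $V+U$ by $V$ changes the Weyl term of $B_i$ by $O(h^{-1}\rho_i^3\gamma_i)$. Hence (2.3) and (2.7) yield
$$|\mathsf R(\psi,A,V)|\le Ch^{-1}\int_{B(0,2)}v^{3/2}\gamma^{-2}dx+Ch^{-2}\|\partial A\|^2.$$

Where $\gamma=\gamma_+$, the integrand is at most $C+C|\nabla V|^2(|V|+h)^{-1/2}$. With $G(t)=\int_0^t(|\tau|+h)^{-1/2}d\tau$ we have
$$\int|\nabla V|^2(|V|+h)^{-1/2}dx=-\int G(V)\Delta V\,dx\le C.$$

Where $\gamma<\gamma_+$, we have $s\le2\gamma<2\gamma_+\le1$, and so
$$h=\int_{B(x,s(x))}v^{-1/2}|\partial A|^2dy\le Cv(x)^{-1/2}\gamma(x)^2\int\frac{|\partial A(y)|^2}{|x-y|^2}\,dy.$$
Since $\int_{B(0,2)}|x-y|^{-2}dx\le C$, the integral of $v^{3/2}\gamma^{-2}$ over this set is at most $Ch^{-1}\|\partial A\|^2$. $\square$

For the energy minimized over $A$, the local remainder $O(h^{-1})$ is due to Ivrii [I1], following the bound $O(h^{-2+\delta})$ of [EFS1].

## 3. Estimates of near-minimizers

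Let $r_*=h^2/8$ and $r_*\le r\le a/8$. We call a pair $(\psi,V)$ *$r$-admissible* if $\psi$ is smooth, $\psi=1$ on $\{\ell\le r\}$, $\int\psi^2V_+^{5/2}dx<\infty$, and
$$|\partial^\alpha\psi|\le c\ell^{-|\alpha|}\ \ (|\alpha|\le2),\qquad V\le c\ell^{-1},\qquad|\partial^\alpha V|\le c\ell^{-1-|\alpha|}\ \ (|\alpha|=1,2).$$
For such a pair put
$$\mathsf F(\psi,V)=\inf_A\bigl(\mathsf R(\psi,A,V)+\kappa^{-1}h^{-2}\|\partial A\|^2\bigr).\tag{3.1}$$
In particular, $\mathsf F(1,V)=\mathsf E^*-\int\mathsf{Weyl}_1\,dx$.

Fix $\phi\in C_0^\infty(B(0,1))$ such that $0\le\phi\le1$, $\phi=1$ in $B(0,\frac12)$, and $(1-\phi^2)^{1/2}$ is smooth. Let $\phi_r(x)=\phi(x/r)$ and $\theta_r(x)=\sum_j\phi_r(x-\mathsf x_j)$.

### 3.1. Rough estimates

We begin with a stability bound of the kind found in [FLL, ES].

**Proposition 3.1.** *For $r\ge r_*$ and any $A$,*
$$\operatorname{Tr}^-\bigl(T^2-c\ell^{-1}\mathbf 1_{\{\ell\le r\}}\bigr)\ge-Ch^{-3}r^{1/2}-Ch^{-2}\|\partial A\|^2.$$

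*Proof.* Scaling with $\gamma=h^2$ and $\rho=h^{-1}$ reduces the claim to $h=1$. Let $d=\epsilon(1+\|\partial A\|^2)^{-1}\le r$. If $u$ is supported in $B(\mathsf x_j,d)$, the Hölder, Sobolev and diamagnetic inequalities give
$$|\langle u,Zu\rangle|\le C\|\partial A\|d^{1/2}\|u\|_6^2\le\tfrac12\|pu\|^2.$$
By Hardy's inequality, $\int|x-\mathsf x_j|^{-1}|u|^2dx\le4d\|pu\|^2\le8d\|Tu\|^2$.

Apply this to $\phi_d(x-\mathsf x_j)u$ with arbitrary $u$, and sum over $j$. For small $\epsilon$ we obtain
$$c\ell^{-1}\mathbf 1_{\{\ell\le r\}}\le\tfrac12T^2+C(\ell+d)^{-1}\mathbf 1_{\{\ell\le r\}}.$$
By (2.2) the trace is at least $-Cr^{1/2}-C\|\partial A\|^{3/2}d^{-1/4}\ge-C(r^{1/2}+\|\partial A\|^2)$. $\square$

**Proposition 3.2.** *For an $r$-admissible pair and any $A$,*
$$|\mathsf R(\psi,A,V)-\mathsf R(\theta_r,A,V)|\le Ch^{-1}r^{-1/2}(1+\|\partial A\|^2)+Ch^{-2}\int_{\{\ell>r/8\}}|\partial A|^2dx.\tag{3.2}$$

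*Proof.* Take a $\gamma$-partition with $\gamma=(\ell+r)/8$. Apply (2.3) to the partition formed by $\theta_r$ and the functions $(1-\theta_r^2)^{1/2}\chi_i$. Here $|\partial^\alpha U|\le Ch^2(\ell+r)^{-2-|\alpha|}$.

If $(1-\theta_r^2)^{1/2}\chi_i\ne0$, then $B_i\subset\{\ell>r/8\}$ and $\ell\asymp\gamma_i$ in $B_i$. Proposition 2.3 gives (2.7) in this ball with $\rho=\gamma_i^{-1/2}$, for both $V$ and $V+U$. The two Weyl terms differ by $O(h^{-1}\gamma_i^{-1/2})$. Since
$$\sum_i\gamma_i^{-1/2}\le C\int(\ell+r)^{-7/2}dx\le Cr^{-1/2},$$
these errors add up to at most the right side of (3.2).

It remains to remove $U$ from the inner term of the lower bound. Let $\delta=r_*/r\le1$, so that $U\le C\delta\ell^{-1}$. Write $H-U=(1-\delta)H+\delta(H-U/\delta)$. Superadditivity and Proposition 3.1 give
$$\operatorname{Tr}^-\bigl(\theta_r(H-U)\theta_r\bigr)\ge\operatorname{Tr}^-(\theta_rH\theta_r)-C\delta\bigl(h^{-3}r^{1/2}+h^{-2}\|\partial A\|^2\bigr).$$
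This error is also covered by (3.2). $\square$

With $r=r_*$, the two propositions give $|\mathsf R(\psi,A,V)|\le Ch^{-2}(1+\|\partial A\|^2)$. For $\kappa\le\kappa^*$ we conclude that
$$|\mathsf F(\psi,V)|\le Ch^{-2},\qquad\|\partial A\|^2\le C\kappa.\tag{3.3}$$
The second bound holds for every $A$ that attains the infimum (3.1) up to $O(h^{-2})$.

### 3.2. Concentration of the field

The next proof uses the harmonic replacement argument of Morrey and Campanato.

**Proposition 3.3.** *For an $r$-admissible pair, the infimum (3.1) is attained up to $Ch^{-1}r^{-1/2}$ by a field satisfying*
$$\operatorname{supp}A\subset\{\ell\le2r\},\qquad\|\partial A\|^2\le C\kappa,\qquad\int_{\{\ell>r/8\}}|\partial A|^2dx\le C\kappa hr^{-1/2}.\tag{3.4}$$

*Proof.* Let $A$ attain the infimum up to $h^{-1}r^{-1/2}$, and put
$$m_A(t)=\int_{\{\ell>t\}}\bigl(|\partial A|^2+\ell^{-2}|A|^2\bigr)dx.$$
By Hardy's inequality, $m_A(t)\le C\|\partial A\|^2$ for any field $A$.

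(i) Let $r_*\le t\le r$. Write $A=A'+A''$, where $A''$ is the orthogonal projection of $A$, in the norm $\|\partial\,\cdot\|$, onto the fields vanishing on $\{\ell\le t\}$. Then $A'$ equals $A$ on $\{\ell\le t\}$ and is harmonic outside this set. Moreover,
$$\|\partial A'\|^2=\|\partial A\|^2-\|\partial A''\|^2.$$
In particular, $\mathsf R(\theta_t,A',V)=\mathsf R(\theta_t,A,V)$ and $\int_{\{\ell>t/8\}}|\partial A'|^2dx\le m_A(t/8)$.

Use $A'$ as a competitor in (3.1), and apply (3.2) with radius $t$ to both fields. This gives
$$\|\partial A''\|^2\le C\kappa\bigl(ht^{-1/2}+m_A(t/8)\bigr).\tag{3.5}$$

(ii) By the mean value property, $|A'|^2\le C\ell^{-1}m_{A'}(t)$ for $\ell\ge2t$. Compare $A'$ with a multiple of $\sum_j|x-\mathsf x_j|^{-1}$ by the maximum principle, and then use the interior gradient estimate. We get
$$|A'|+\ell|\partial A'|\le C\bigl(t\,m_{A'}(t)\bigr)^{1/2}\ell^{-1}\qquad\text{for }\ell\ge4t.$$
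Hence $m_{A'}(Lt)\le CL^{-1}m_{A'}(t)$ for $L\ge4$. Together with (3.5), this implies
$$m_A(Lt)\le CL^{-1}m_A(t)+C\|\partial A''\|^2\le C(L^{-1}+\kappa)\,m_A(t/8)+C\kappa ht^{-1/2},$$
with $C$ independent of $L$. For $t<r_*$ the resulting bound on $m_A(Lt)$ holds by (3.3).

(iii) The finite number $\Lambda=\sup_{0<t\le Lr}t^{1/2}m_A(t)$ therefore satisfies
$$\Lambda\le CL^{1/2}(L^{-1}+\kappa)\Lambda+CL^{1/2}\kappa h.$$
Choosing first $L$ large and then $\kappa^*$ small, we get $\Lambda\le C\kappa h$.

The field $\theta_{2r}A$ equals $A$ on $\{\ell\le r\}$. Its Dirichlet integral over $\{\ell>r\}$ is at most $Cm_A(r)\le C\kappa hr^{-1/2}$. So it satisfies (3.4), and by (3.2) its energy exceeds that of $A$ by at most $Ch^{-1}r^{-1/2}$. $\square$

By (3.2), every field with the properties (3.4) satisfies
$$\mathsf R(\psi,A,V)=\mathsf R(\theta_r,A,V)+O(h^{-1}r^{-1/2})\tag{3.6}$$
for every $r$-admissible pair.

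## 4. Single singularity

In this section $M=1$ and $\mathsf x_1=0$.

### 4.1. Coulomb potential

**Proposition 4.1.** *If $(\psi,V)$ and $(\psi',V')$ are $r$-admissible and $V=V'$ in $B(0,r)$, then*
$$|\mathsf F(\psi,V)-\mathsf F(\psi',V')|\le Ch^{-1}r^{-1/2}.$$

*Proof.* Take the field of Proposition 3.3 for either pair as a trial field for the other, and use (3.6). $\square$

By Cauchy's criterion, the limit
$$2S(\kappa):=\lim_{r\to\infty}\mathsf F(\phi_r,|x|^{-1})\big|_{h=1}\tag{4.1}$$
exists. This is the definition of $S$ in [I2, (4.1)].

Let $0<z\le c$. Scaling with $\gamma=h^2/z$ and $\rho=z/h$ turns $(h,z,\kappa)$ into $(1,1,z\kappa)$ and extracts the factor $z^2h^{-2}$ from the energy. So Proposition 4.1 gives
$$\mathsf F(\phi_{2r},z|x|^{-1})=2z^2S(z\kappa)h^{-2}+O(h^{-1}r^{-1/2}),\qquad r\ge r_*.\tag{4.2}$$
For $z=0$ the left side vanishes, and we read $z^2S(z\kappa)$ as $0$.

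### 4.2. Main theorem

Following [IS, I2], we compare $V$ with the Coulomb potential inside an intermediate radius. Those papers make the comparison through the sharp Weyl law for the density. We use instead the classical device of differentiating an asymptotic formula by concavity.

**Proposition 4.2.** *Let $h^2\le b\le1$ and $0\le z\le c$, and let $(\psi,V)$ be $\frac b8$-admissible. Suppose that $W=V-z|x|^{-1}$ satisfies*
$$|\partial^\alpha W|\le cb^{-1}|x|^{-|\alpha|}\qquad\text{for }|x|\le b/2,\ |\alpha|\le2.\tag{4.3}$$
*Then $\mathsf F(\psi,V)=2z^2S(z\kappa)h^{-2}+O(b^{-1/3}h^{-4/3})$.*

*Proof.* Let $\bar r=\frac18(bh)^{2/3}\in[r_*,b/8]$, so that $h^{-1}\bar r^{-1/2}\asymp b^{-1/3}h^{-4/3}$. By Proposition 4.1 we may replace $\psi$ by $\phi_{2\bar r}$ and $W$ by $\phi_{2\bar r}W$. In view of (4.2), it remains to remove $\phi_{2\bar r}W$.

Write $\phi_{2\bar r}W=\sum_rW_r$, where $r$ runs over the numbers $2^{-n}\bar r\ge r_*$, $n\ge0$. Here $W_r=(\phi_{2r}-\phi_r)W$, except that $W_r=\phi_{2r}W$ for the smallest $r$. We remove these pieces one at a time. Put
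$$V_r=z|x|^{-1}+\sum_{r'<r}W_{r'},\qquad f(t)=\mathsf F(\phi_{2\bar r},V_r+tW_r).$$

For $|t|\le b/r$ these pairs are $\bar r$-admissible with a uniform constant, and
$$|f(t)-f(0)|\le Ch^{-1}r^{-1/2}.$$
For the smallest $r$ this follows from (3.3). For the others it follows from Proposition 4.1, because $W_r=0$ in $B(0,r/2)$.

Now $f$ is an infimum of affine functions of $t$, minus the Weyl term. For $|t|\le b/r$, the second derivative of the Weyl term has modulus at most
$$Ch^{-3}\int W_r^2|x|^{-1/2}dx\le k:=Ch^{-3}b^{-2}r^{5/2}.$$
Thus $g(t)=f(t)-f(0)-kt^2$ is concave, and
$$g(\tau)/\tau\le g(1)\le-g(-\tau)/\tau\qquad\text{for }1\le\tau\le b/r.$$
The value $\tau=\frac18bhr^{-3/2}$ lies in this range, since $r_*\le r\le\bar r$. It gives
$$|f(1)-f(0)|\le Ch^{-1}r^{-1/2}\tau^{-1}+2k\tau\le Cb^{-1}h^{-2}r.$$
The sum over $r$ is at most $Cb^{-1}h^{-2}\bar r\le Cb^{-1/3}h^{-4/3}$. $\square$

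The case $\psi=1$, $b=1$ is the main theorem.

**Theorem 4.3.** *Let $M=1$ and $\kappa\le\kappa^*$. Assume (1.3) and $V_+\in L^{5/2}$. Then*
$$\mathsf E^*=\int\mathsf{Weyl}_1\,dx+2z_1^2S(z_1\kappa)h^{-2}+O(h^{-4/3}).$$

## 5. Several singularities

### 5.1. Decoupling

**Proposition 5.1.** *Let $(\psi,V)$ be $r$-admissible. For each $j$ let $(\psi_j,V_j)$ be $r$-admissible with respect to the single nucleus $\mathsf x_j$, with $V_j=V$ in $B(\mathsf x_j,r)$. Then*
$$\mathsf F(\psi,V)=\sum_j\mathsf F(\psi_j,V_j)+O(h^{-1}r^{-1/2}).$$

*Proof.* By Proposition 3.3, in all $M+1$ problems we may restrict the infimum to fields satisfying (3.4). The balls $B(\mathsf x_j,2r)$ have disjoint closures. So, up to the value of $C$, these fields for the full problem are exactly the sums $A=\sum A_j$ of such fields for the single nuclei. For such sums,
$$\|\partial A\|^2=\sum_j\|\partial A_j\|^2,\qquad\mathsf R(\theta_r,A,V)=\sum_j\mathsf R\bigl(\phi_r(\cdot-\mathsf x_j),A_j,V_j\bigr).$$
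It remains to apply (3.6) to each problem. $\square$

### 5.2. Main result

**Theorem 5.2.** *Let $\kappa\le\kappa^*$ and $a\ge h^2$. Assume (1.3) and $V_+\in L^{5/2}$. Then*
$$\mathsf E^*=\int\mathsf{Weyl}_1\,dx+2h^{-2}\sum_jz_j^2S(z_j\kappa)+O\bigl(\min(a,1)^{-1/3}h^{-4/3}\bigr).$$

*Proof.* Let $b=\min(a,1)$. By (1.3), the function $W_j=V-z_j|x-\mathsf x_j|^{-1}$ satisfies (4.3) around $\mathsf x_j$, with a larger constant. Apply Proposition 5.1 with $r=b/8$, $\psi=1$ and
$$\psi_j=\phi_b(x-\mathsf x_j),\qquad V_j=z_j|x-\mathsf x_j|^{-1}+\phi_{b/2}(x-\mathsf x_j)W_j.$$
Its error is at most $Ch^{-1}b^{-1/2}\le Cb^{-1/3}h^{-4/3}$. Now apply Proposition 4.2 to each pair $(\psi_j,V_j)$. $\square$

### 5.3. Remarks and a problem

**Remark 5.3.** (i) No constant depends on $\|V_+\|_{5/2}$. If this norm is infinite, one regularizes as in [I2], either by a cut-off $\psi=\phi_R$ with large $R$, or by passing to $V-\eta$ with $0<\eta\le1$. Both pairs are admissible, and (4.3) is preserved. So both theorems hold for the regularized energies, uniformly in $R$ and $\eta$.

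(ii) By Proposition 3.3 with $r=\frac18\min(a,1)$, fields supported in $\{\ell\le\frac14\min(a,1)\}$ suffice in (1.2). In particular, for one nucleus at the origin the infimum may be taken over $H_0^1(B(0,1))$, as in [I2, (1.2)].

(iii) Theorem 5.2 of [I2] requires faster decay of $V$. It also has an additional error term, of order $\kappa h^{-2}|\log h|^{-1}$ when $a\asymp1$. Neither is needed here.

(iv) The later work [I3] sharpens the remainder of Theorem 4.3 to $O(h^{-1}+\kappa|\log\kappa|^{1/3}h^{-4/3})$. This is better when $\kappa\to0$. That refinement is not part of the theorems of [I2], and we do not prove it.

**Problem 5.4.** The only estimate above that exceeds $O(h^{-1})$ when $a\ge1$ is that of Proposition 4.2. Can sum rules applied across the singularity replace it, and give the remainder $O(h^{-1})$ sought in [I2, Problem 5.5]?
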